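\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\begin{document}
\title[Epidemic outbreaks on scale-free graphs]{Epidemic outbreaks on scale-free graphs: what the exponent decides and what preferential choice can change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider epidemics on random graphs whose vertices choose their partners by an arbitrary preference rule, and ask how the infected fraction $\theta(\mu)$ vanishes with the transmission probability $\mu$. For every degree exponent $\tau>2$ we determine, to logarithmic accuracy, all functions $\theta$ that can occur. For $2<\tau<3$ the critical exponents fill exactly the interval $[\tau-1,(\tau-1)/(3-\tau)]$, and choice without preference gives the upper end. A rule can beat this value on some scales of $\mu$ only by doing much worse on others, and we find the exact trade-off. For the model of Blanchard, Chang and Kr\"uger we obtain the threshold and the order of $\theta$ (of $\log\theta$ when $\tau=3$).
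\end{abstract}

\maketitle

\section{Introduction}

Networks with a power-law degree distribution can sustain epidemics of arbitrarily weak diseases. This was predicted in \cite{PV} for degree exponents $\tau\le3$. Blanchard, Chang and Kr\"uger \cite{BCK} examined the prediction in a two-parameter model of partner choice. They found that the epidemic threshold is absent exactly when the second moment of the degree diverges, and left the size of the epidemic open.

The threshold question is now well understood. Bogu\~n\'a, Pastor-Satorras and Vespignani \cite{BPV} showed in mean-field theory that a divergent second moment suffices under any degree correlations, although for percolation vertices of degree one can spoil this \cite{VM}. Bollob\'as, Janson and Riordan \cite{BJR} located the threshold for all inhomogeneous random graphs with independent edges. The size $\theta(\mu)$ of the epidemic at small transmission probability $\mu$ has been found one model at a time. For $2<\tau<3$ it is of order $\mu^{1/(3-\tau)}$ without correlations \cite{CAH,BJR}. Other exponents appear in the correlated and bipartite examples of \cite{GDM,HSI}. The exponent $(\tau-1)/(3-\tau)$ was derived by Mizutaka and Hasegawa \cite{MH} for a maximally disassortative network. M\"orters and Sch\"atze \cite{MS} proved it for the preferential attachment kernel, with $\mu\to0$ as the graph grows. Bounds on the final size from partial knowledge of the mixing, for finitely many types and fixed transmission, are given in \cite{BBB}.

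In this article we treat all choice rules at once. We give a necessary and sufficient condition for a function to be, on a logarithmic scale, the outbreak curve of a graph with degree exponent $\tau$. To our knowledge no such characterization was known, and neither was the range of critical exponents that follows from it. It shows in particular that the exponent of \cite{MH,MS} is the largest possible one. The proof finds, on every degree scale of every graph, a pair of vertex classes which forces an epidemic of a definite size. Graphs built from such pairs show that this is the only mechanism which cannot be avoided.

\section{Scale-free graphs with an arbitrary choice rule}

A \emph{rule} consists of a countable set $I$ of groups, weights $p_i>0$ with sum one, integer outdegrees $d_i\ge1$ with $\bar d=\sum_ip_id_i<\infty$, and a stochastic matrix $(Q_{ij})$. We divide $n$ vertices into sets $C_i(n)$ with
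\[
|C_i(n)|/n\to p_i,\qquad \sum_i d_i|C_i(n)|/n\to\bar d .
\]
Each vertex of $C_i(n)$ makes $d_i$ independent choices. A choice selects a nonempty group $j$ with probability $Q^{(n)}_{ij}\to Q_{ij}$, and then a uniform vertex of that group. Every choice is an undirected edge; the $o(n)$ loops and parallel edges are kept. Each edge is \emph{open}, that is, transmits the infection, independently with probability $\mu$. The open edges form the epidemic graph $\mathcal G_n^\mu$. The model of \cite{BCK} is the rule
\begin{equation}\label{bck}
d_i=i,\qquad p_i\propto i^{-\gamma},\qquad Q_{ij}\propto p_jj^\alpha\qquad(i,j\ge1,\ \gamma>2,\ \alpha<\gamma-1).
\end{equation}

The mean degree in group $i$ is
\[
\lambda_i=d_i+\frac1{p_i}\sum_lp_ld_lQ_{li}.
\]
Let $\lambda_i'$ be the same quantity when only choices made by vertices of outdegree at least two are counted. We assume throughout:
\begin{itemize}
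\item[(H1)] joining $i$ and $j$ whenever $d_i\ge2$ and $Q_{ij}>0$ makes $I$ connected;
\item[(H2)] $\lambda'_i\ge\sigma\lambda_i$ for all $i$ and some $\sigma>0$.
\end{itemize}
Both hold for \eqref{bck}, and (H2) is automatic if all $d_i\ge2$. Some such condition is needed. If all $d_i=1$, equations \eqref{bp} below have only the zero solution for $\mu<1$, whatever the indegrees are.

Let $\Lambda$ take the value $\lambda_i$ with probability $p_i$. The limiting degree $D$ in group $i$ is $d_i$ plus a Poisson variable with mean $\lambda_i-d_i$. So $\mathbb ED^2$ and $\mathbb E\Lambda^2$ diverge together. By Poisson concentration, $\Pr(D>t)=t^{1-\tau+o(1)}$ holds if and only if $\Pr(\Lambda>t)=t^{1-\tau+o(1)}$. In that case we say that the rule has \emph{degree exponent} $\tau$.

Let $\theta(\mu)$ be the survival probability of the branching process of Section 2.1. The \emph{profile} of the rule is
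\[
b(L)=-\log_2\theta(2^{-L}).
\]
More generally, a profile is any nondecreasing $b:[1,\infty)\to[0,\infty]$. Two profiles are \emph{equivalent} if, for every $\varepsilon>0$ and all large $L$,
\[
b_1(L)\le(1+\varepsilon)b_2((1+\varepsilon)L),\qquad b_2(L)\le(1+\varepsilon)b_1((1+\varepsilon)L).
\]
The lower and upper critical exponents are $\underline\beta=\liminf b(L)/L$ and $\overline\beta=\limsup b(L)/L$. They have a common value $\beta$ exactly when $\theta(\mu)=\mu^{\beta+o(1)}$. For $\tau<3$ put
\[
\beta^*=\frac{\tau-1}{3-\tau},\qquad \xi_*=\frac{3-\tau}2,\qquad\text{so that }(\beta^*-1)\xi_*=\tau-2 .
\]

\subsubsection*{Main Results}\mbox{}

\smallskip
a) For $\mu'<\mu$, the fraction of vertices in the largest component of $\mathcal G_n^\mu$ lies with high probability between $\theta(\mu')-o(1)$ and $\theta(\mu)+o(1)$. So it converges to $\theta(\mu)$ for all but countably many $\mu$.

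\smallskip
b) For every rule, every $\mu\le1/2$ and every $K>0$,
\[
\frac{\mathbb E\min(\Lambda,K)^2-c_0\mu^{-2}}{K^2}\ \le\ \theta(\mu)\ \le\ 4\mu\,\mathbb E\Big[\Lambda;\ \Lambda>\frac1{4\mu}\Big],
\]
where $c_0=4(1+\bar d)/\sigma^2$. In particular there is no threshold if $\mathbb ED^2=\infty$.

\smallskip
c) \emph{All outbreak curves.} Let $\tau>2$. A profile $b$ is equivalent to the profile of some rule with degree exponent $\tau$ if and only if it satisfies (I) and, when $\tau<3$, also (II):
\begin{itemize}
\item[(I)] $\liminf b(L)/L\ge\tau-1$;
\item[(II)] there are $\varepsilon_m\to0$ and $x_m\in[\xi_*m,m]$ such that, for all large integers $m$,
\[
b(L)\le(\tau-2+\varepsilon_m)m+\max(L,2x_m-m)\quad\text{for }1\le L\le(1-\varepsilon_m)x_m .
\]
\end{itemize}

d) \emph{All critical exponents.} For $2<\tau<3$, a pair $(\underline\beta,\overline\beta)$ occurs for some rule with degree exponent $\tau$ if and only if either
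\[
\tau-1\le\underline\beta\le\overline\beta\le\beta^*,
\]
or
\[
\beta^*<\overline\beta\le2\beta^*\quad\text{and}\quad \tau-1\le\underline\beta\le1+\frac{4(\tau-2)}{(3-\tau)(2+\overline\beta)} .
\]
For $\tau\ge3$ the pairs that occur are exactly those with $\tau-1\le\underline\beta\le\overline\beta\le\infty$.

\smallskip
e) For the rule \eqref{bck} put $A=\max(1,\alpha)$, $B=\min(1,\alpha)$, $\eta=\gamma-1$ and $M_r=\sum_ip_ii^r$. Its degree exponent is $\tau=1+\eta/A$. If $\tau>3$, the threshold is
\[
\mu_c=\frac{M_\alpha}{M_{\alpha+1}+\sqrt{M_{2\alpha}(M_2-M_1)}} .
\]
If $\tau=3$, then as $\mu\to0$ the quantity $\log(1/\theta)$ is of order $\mu^{-2}$ for $\alpha\ne1$, and of order $\mu^{-1}$ for $\alpha=1$. If $\tau<3$, then
\[
\theta(\mu)\asymp\begin{cases}
\mu^{\beta^*}&\text{if }2B<\eta,\\
\mu^{\beta^*}(\log(1/\mu))^{(\tau-2)/(3-\tau)}&\text{if }2B=\eta,\\
\mu^{B/(1+\alpha-\eta)}&\text{if }2B>\eta .
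\end{cases}
\]

\smallskip
The central statements are c) and d). With $K=2^m$ and $W=2^{2x_m-m}$, condition (II) says the following, up to factors $K^{o(1)}$. For every degree scale $K$ there is a $W\in[K^{2-\tau},K]$ such that
\[
\theta(\mu)\ge K^{2-\tau}\min(\mu,1/W)\quad\text{whenever }\mu^2KW\ge1 .
\]
The set in d) has a gap. For $\tau=5/2$, say, every exponent in $[3/2,3]$ occurs, but $\overline\beta>3$ forces $\underline\beta<9/5$.

The exponents and conditions (I), (II) are invariant under equivalence. In (II) only the $\varepsilon_m$ change, bounded values of $L$ being covered by monotonicity.

\subsection{The branching process approximation}

We explore the open cluster of a uniform vertex. A vertex of group $i$ has state $(i,-)$ if it was reached through one of its own choices, and state $(i,+)$ otherwise. It then has $d_i-1$, respectively $d_i$, unexplored choices. Each of them gives a child $(j,+)$ with probability $\mu Q_{ij}$. The vertex is also hit by each choice of group $l$ with probability $Q^{(n)}_{li}/|C_i(n)|$. In the limit this gives independent Poisson numbers of children $(l,-)$, with means $\mu p_ld_lQ_{li}/p_i$. The convergence of the mean outdegree makes the contribution of the groups $l$ outside a large finite set uniformly small. Explorations to a fixed depth from two uniform vertices contain no cycle and are disjoint with high probability. Hence $\mathcal G_n^\mu$ converges locally in probability to this branching process, started from $(i,+)$ with probability $p_i$.

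The survival probabilities $\phi_i$ of $(i,+)$ and $\psi_i$ of $(i,-)$ form the maximal solution in $[0,1]$ of
\begin{equation}\label{bp}
\begin{gathered}
\phi_i=1-(1-u_i)^{d_i}e^{-v_i},\qquad \psi_i=1-(1-u_i)^{d_i-1}e^{-v_i},\\
u_i=\mu\sum_jQ_{ij}\phi_j,\qquad v_i=\frac\mu{p_i}\sum_lp_ld_lQ_{li}\psi_l ,
\end{gathered}
\end{equation}
and $\theta=\sum_ip_i\phi_i$. The equations are monotone and the maximal solution is obtained by iterating from $1$. So it dominates every subsolution.

The upper bound in a) follows from local convergence. For the lower bound we first show that an infinite cluster meets every group. The limit tree is unimodular, so the mass transport principle applies \cite{AL}: the expected mass sent by the root equals the expected mass it receives. It follows that the group of the root occurs infinitely often in an infinite cluster. Otherwise every vertex could send unit mass to the finitely many members of that group, which would receive infinite mass. Now let $d_i\ge2$ and $Q_{ij}>0$. An individual of group $i$ has a child in group $j$ with probability bounded below, and conversely. By (H1) and the conditional Borel--Cantelli lemma, an infinite cluster contains all groups infinitely often. For the same reason it contains a vertex of group $i$ with a closed choice.

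We conclude by the usual sprinkling argument. Fix such a pair $i,j$ and $\delta>0$, and expose only the choices that are open at level $\mu'$. Call a vertex \emph{good} if, in the resulting graph,
\begin{itemize}
\item its component has at least $k$ vertices;
\item within distance $R$ there are a vertex of group $j$ and a vertex of group $i$ with an unexposed choice;
\item at most $M$ vertices lie within distance $2R$.
\end{itemize}
We can fix $R$ and then $M$ so that, for every $k$, there are with high probability at least $(\theta(\mu')-\delta)n$ good vertices.

Split the components of size at least $k$ into two classes, each with at least $\delta n$ good vertices. No vertex is within distance $R$ of more than $M$ good ones. So the first class has at least $\delta n/M$ unexposed choices of group $i$, and the second has at least $\delta n/M$ vertices of group $j$. At level $\mu$ each of these choices joins the two classes, independently, with probability at least $(\mu-\mu')Q_{ij}^{(n)}\delta/M$. All of them fail with probability at most $e^{-cn}$, where $c>0$ does not depend on $k$. There are at most $2^{n/k}$ splittings. For $k>1/c$ all of them are therefore joined with high probability, and then one component contains all but $3\delta n$ good vertices. This proves a).

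Next we compare \eqref{bp} with a symmetric equation. Let $(S,\nu)$ be a probability space and $\kappa\ge0$ a symmetric integrable kernel on it. Put
\[
Tg(x)=\int\kappa(x,y)g(y)\,d\nu(y),\qquad\lambda=T1 .
\]
For $q>0$ let $f=f_q$ be the maximal solution of
\begin{equation}\label{pois}
f=1-e^{-qTf},
\end{equation}
and let $\rho(q)=\int f_q$. Again $f_q$ dominates every subsolution. For a rule we take $S=I$, $\nu=p$ and $\kappa(i,j)=d_iQ_{ij}/p_j+d_jQ_{ji}/p_i$, so that $T1(i)=\lambda_i$. Let $T'$, $f'$ and $\rho'$ belong to the kernel in which $d_i$ is replaced by $d_i1_{\{d_i\ge2\}}$. Then $T'1(i)=\lambda_i'$. We claim that
\begin{equation}\label{sand}
\rho'(\mu/2)\le\theta(\mu)\le\rho(2\mu)\qquad(\mu\le1/2).
\end{equation}

Since $1-u\ge e^{-2u}$ for $0\le u\le1/2$ and $\psi\le\phi$, we have $\phi\le1-e^{-2\mu T\phi}$. This gives the upper bound. For the lower bound, insert $\phi=f'_{\mu/2}$ and $\psi=\phi1_{\{d\ge2\}}$ into the right-hand sides of \eqref{bp}. Since $1-u\le e^{-u}$, and $d_i-1\ge d_i/2$ for $d_i\ge2$, this pair is a subsolution.

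\subsection{The second moment estimation}

In this subsection $\kappa$ is any symmetric integrable kernel. Put $h=qTf$ and $r=h/(1-e^{-h})$, with $r=1$ where $h=0$. Then
\[
r\le1+h\le e^h=\frac1{1-f}.
\]
Our basic tool is the inequality
\begin{equation}\label{schur}
q\int g_1\,Tg_2\le\Big(\int g_1^2r\Big)^{1/2}\Big(\int g_2^2r\Big)^{1/2}\qquad\text{for bounded }g_1,g_2\ge0 .
\end{equation}
It is Schur's test with test function $f$. It expresses the known fact that the graph outside the giant component is not supercritical (compare \cite{BJR}).

To prove it, let $f^\varepsilon$ be the maximal solution of $f^\varepsilon=1-e^{-h^\varepsilon}$, where $h^\varepsilon=\varepsilon+qTf^\varepsilon$. This function is strictly positive and at least $f$. As $\varepsilon\downarrow0$ it decreases to a solution of \eqref{pois}, hence to $f$. Write
\[
g_1(x)g_2(y)=g_1(x)\sqrt{\frac{f^\varepsilon(y)}{f^\varepsilon(x)}}\cdot g_2(y)\sqrt{\frac{f^\varepsilon(x)}{f^\varepsilon(y)}}
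\]
and apply the Cauchy--Schwarz inequality with the weight $q\kappa(x,y)$. Since $qTf^\varepsilon\le h^\varepsilon$, we obtain \eqref{schur} with $h^\varepsilon/f^\varepsilon$ in place of $r$. This ratio tends to $r$ and is at most $1+\varepsilon+q\lambda$. Dominated convergence gives \eqref{schur}.

Now take $g_1=\min(\lambda,K)(1-f)$ and $g_2=1$, and put $X=\int\lambda g_1$. Then $\int g_1^2r\le X$ and $\int r\le1+q\int\lambda$. So \eqref{schur} gives $q^2X\le1+q\int\lambda$. Since $\min(\lambda,K)^2\le\lambda g_1+K^2f$, we get
\[
\int\min(\lambda,K)^2\le q^{-2}\Big(1+q\int\lambda\Big)+K^2\rho(q).
\]
We apply this to $T'$, with $q=\mu/2$ and with $\sigma K$ in place of $K$. By (H2), \eqref{sand} and $\int\lambda'\le2\bar d$, the lower bound in b) follows.

For the upper bound put $V=\int\lambda f$. By symmetry $\rho(q)\le\int h=qV$. Therefore
\[
V\le\int_{\{\lambda>1/(2q)\}}\lambda+\frac{\rho(q)}{2q}\le\int_{\{\lambda>1/(2q)\}}\lambda+\frac V2 .
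\]
So $\rho(q)\le2q\int_{\{\lambda>1/(2q)\}}\lambda$, and \eqref{sand} completes the proof of b).

For degree exponent $\tau>2$ we have $\mathbb E[\Lambda;\Lambda>t]=t^{2-\tau+o(1)}$. Hence b) gives $\theta(\mu)\le\mu^{\tau-1+o(1)}$, which is condition (I).

\subsection{The power-law choice rule}

We prove e). For the rule \eqref{bck} we have $\lambda_j\asymp j^A$, which gives the value of $\tau$. In \eqref{bp} we have $u_j=u$ and $v_j=yj^\alpha$, where
\begin{equation}\label{uy}
u=\frac\mu{M_\alpha}\sum_jp_jj^\alpha\phi_j,\qquad y=\frac\mu{M_\alpha}\sum_jp_jj\psi_j .
\end{equation}
Let $\tau>3$. The linearization of \eqref{uy} at zero has the finite matrix
\[
\frac\mu{M_\alpha}\begin{pmatrix}M_{\alpha+1}&M_{2\alpha}\\M_2-M_1&M_{\alpha+1}\end{pmatrix},
\]
whose largest eigenvalue is $\mu/\mu_c$. The right-hand sides of \eqref{uy} are bounded by their linearizations, so $u=y=0$ for $\mu<\mu_c$. For $\mu>\mu_c$ a small multiple of the positive eigenvector is a subsolution, so $\theta>0$.

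Let $\tau\le3$ and let $\mu$ be small. By b) we have $\theta>0$, hence $u,y>0$. Write $uj+yj^\alpha=sj^A+tj^B$, where $(s,t)=(u,y)$ if $\alpha\le1$ and $(s,t)=(y,u)$ otherwise. Then $\phi_j\asymp\min(1,sj^A+tj^B)$. Also $\phi_1\asymp\phi_2$, and $\phi_j/2\le\psi_j\le\phi_j$ for $j\ge2$. So \eqref{uy} gives
\begin{equation}\label{st}
s\asymp\mu\sum_jj^{B-\gamma}\phi_j,\qquad t\asymp\mu\sum_jj^{A-\gamma}\phi_j .
\end{equation}
In particular $s\lesssim t=O(\mu)$ and $\theta\asymp s+t\asymp t$.

Let $J$ be the least $j$ with $sj^A+tj^B\ge1$. Then $J\to\infty$, $sJ^A+tJ^B\asymp1$, and $\phi_j\asymp1$ for $j\ge J$. Put $\Sigma_r=\sum_{j<J}j^{r-\gamma}$ and note that $\Sigma_r\gtrsim J^{r-\eta}$. The terms $j\ge J$ of the first sum in \eqref{st} contribute the order
\[
J^{B-\eta}\asymp sJ^{A+B-\eta}+tJ^{2B-\eta}\lesssim s\Sigma_{A+B}+t\Sigma_{2B},
\]
and the second sum is treated in the same way. Hence
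\[
s\asymp\mu(s\Sigma_{A+B}+t\Sigma_{2B}),\qquad t\asymp\mu(s\Sigma_{2A}+t\Sigma_{A+B}).
\]
As $(s,t)$ is a positive vector, the largest eigenvalue $\mu(\Sigma_{A+B}+\sqrt{\Sigma_{2A}\Sigma_{2B}})$ of this system is of order one. By Cauchy--Schwarz, $\Sigma_{A+B}^2\le\Sigma_{2A}\Sigma_{2B}$. So $\mu^2\Sigma_{2A}\Sigma_{2B}\asymp1$.

The two relations now give $\mu s\Sigma_{2A}\lesssim t\lesssim s/(\mu\Sigma_{2B})$, and thus $t\asymp s\sqrt{\Sigma_{2A}/\Sigma_{2B}}\le sJ^{A-B}$. Therefore $s\asymp J^{-A}$, and we arrive at
\[
\theta\asymp\mu J^{-A}\Sigma_{2A},\qquad\mu^2\Sigma_{2A}\Sigma_{2B}\asymp1 .
\]
The sum $\Sigma_r$ is of order $1$, $\log J$ or $J^{r-\eta}$ according as $r<\eta$, $r=\eta$ or $r>\eta$. For $\tau=3$ we have $2A=\eta$, so $\log J\asymp\mu^{-2}$ if $B<A$ and $\log J\asymp\mu^{-1}$ if $B=A$. For $\tau<3$ we have $\theta\asymp\mu J^{A-\eta}$, where $\mu^{-2}$ is of order $J^{2A-\eta}$, $J^{2A-\eta}\log J$ or $J^{2(A+B-\eta)}$ in the three cases of e). Eliminating $J$ gives the stated formulas.

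\section{The two-group world inside the scale-free world}

We now prove that the conditions in c) and d) are necessary. Think of a class $H$ of hubs of degree $K$ and a class $P$ of partners, each adjacent to about $W$ hubs. An infection passing back and forth between them should persist once $\mu^2KW$ is large. The following statement makes this precise for every kernel. It needs no regularity inside the classes, and they may overlap.

\smallskip
\emph{Let $H,P\subset S$ satisfy $W\le T1_H\le2W$ on $P$, and let $e=\int_PT1_H>0$. Then}
\begin{equation}\label{block}
\rho(q)\ge\frac e{12}\min\Big(q,\frac1W\Big)\qquad\text{\emph{whenever} }q^2eW\ge4\nu(H).
\end{equation}

Indeed, $\nu(P)\le e/W$. Inequality \eqref{schur} with $g_1=1_P(1-f)$ and $g_2=1_H(1-f)$ gives
\[
\int g_1Tg_2\le q^{-1}\sqrt{\nu(P)\nu(H)}\le e/2 .
\]
We integrate the inequality $1\le(1-f(x))(1-f(y))+f(x)+f(y)$ against $\kappa$ over $P\times H$ and obtain
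\[
\frac e2\le\int_P\big(f\,T1_H+T(1_Hf)\big).
\]
On $P$ the first term is at most $2Wf$. For the second, \eqref{pois} gives $f\ge\frac12\min(1,qT(1_Hf))$, while $T(1_Hf)\le2W$. Hence $T(1_Hf)\le2f\max(1/q,2W)$ on $P$. Altogether $e/2\le6\rho(q)\max(1/q,W)$, which is \eqref{block}.

\smallskip
Every scale-free graph contains such a pair on every scale. Let the rule have degree exponent $\tau\in(2,3)$. We work with $T'$; by (H2), $\lambda'$ has the same tail exponent as $\lambda$. Fix $\varepsilon\in(0,1)$, put $\delta=\varepsilon\xi_*/4$, and let $K=2^m$ be large. For $H=\{\lambda'>K\}$ and $\omega=T'1_H$ we have
\[
\nu(H)=K^{1-\tau+o(1)},\qquad e_0:=\int\omega=\int_H\lambda'=K^{2-\tau+o(1)} .
\]
The set $\{\omega<e_0/4\}$ contributes at most $e_0/4$ to $\int\omega$. Since $\omega\le\lambda'$, the set $\{\omega>K^{1+\delta}\}$ contributes at most $K^{(1+\delta)(2-\tau)+o(1)}=o(e_0)$. The remaining values of $\omega$ fall into $O(m)$ dyadic intervals. So there is a $W\in[e_0/4,K^{1+\delta}]$ such that the set $P=\{W\le\omega<2W\}$ satisfies
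\[
e=\int_P\omega=K^{2-\tau+o(1)} .
\]

Define $x'$ by $W=2^{2x'-m}$. Then $\xi_*m-o(m)\le x'\le(1+\delta/2)m$. We apply \eqref{block} with $q=2^{-L-1}$, using $e/\nu(H)=K^{1+o(1)}$, and then \eqref{sand}. This gives
\[
b(L)\le(\tau-2)m+\max(L,2x'-m)+o(m)\qquad\text{for }1\le L\le x'-o(m),
\]
where the error terms do not depend on $L$. Let $x$ be the point of $[\xi_*m,m]$ nearest to $x'$. For large $m$ we have $|x-x'|\le\delta m$, and so $(1-\varepsilon)x\le x'-3\delta m$. Thus the inequality in (II) holds with $x$ and $\varepsilon$ for all large $m$. Letting $\varepsilon$ tend to zero slowly proves (II).

\smallskip
We turn to the restrictions in d). The bound $\underline\beta\ge\tau-1$ is (I). Let $\tau<3$, and suppose that $x_m/m\to\xi$ along a subsequence. Putting $L=(1-\varepsilon_m)x_m$ in (II) and using $2x_m-m\le x_m$, we get
\begin{equation}\label{lower}
\underline\beta\le1+\frac{\tau-2}\xi .
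\end{equation}
Since $\xi\ge\xi_*$, this shows that $\underline\beta\le\beta^*$.

Suppose now that $\overline\beta>\beta^*$, and let $b(L_k)/L_k\to\overline\beta$ with $L_k\to\infty$. Choose integers $m_k\sim L_k/\xi_*$ with $L_k\le(1-\varepsilon_{m_k})\xi_*m_k$. Pass to a subsequence along which $x_{m_k}/m_k\to\xi$. Dividing (II) by $m_k$ gives
\[
\overline\beta\,\xi_*\le\tau-2+\max(\xi_*,2\xi-1).
\]
The left side exceeds $\beta^*\xi_*=\tau-2+\xi_*$, so the maximum is $2\xi-1$. Therefore
\[
\xi\ge\xi_*(1+\overline\beta/2).
\]
Since $\xi\le1$, we obtain $\overline\beta\le2\beta^*$. Inserting the same bound into \eqref{lower} gives the last inequality of d).

\section{A toy example}

To see that there are no further restrictions, we build a graph from pairs of the kind just found. It has a base group $O$ and countably many \emph{blocks} $a$. A block has three parameters: an integer $d_a\ge2$, a number $W_a\in(0,d_a]$ and a number $e_a>0$. We require $\sum e_a<\infty$ and $\sum e_a/W_a<\infty$. The groups are as follows.
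\begin{itemize}
\item The hubs $H_a$ have weight $ce_a/d_a$ and make $d_a$ choices, all in $P_a$.
\item The partners $P_a$ have weight $ce_a/W_a$ and make two choices, both in $O$.
\item The base $O$ has weight $1/2$ and makes two choices, both in $O$.
\end{itemize}
The constant $c$ makes the total weight one. Conditions (H1) and (H2) hold, and $T'=T$. For $f=f_q$ we have
\[
Tf(H_a)=d_af(P_a),\qquad Tf(P_a)=W_af(H_a)+2f(O),\qquad Tf(O)\le8\rho(q).
\]
Put $t_a(q)=e_a\min(q,1/W_a)$. We claim that for small $q$
\begin{equation}\label{toy}
\frac c{12}\sup_{a:\,q^2d_aW_a\ge4}t_a(q)\ \le\ \rho(q)\ \le\ 6c\sum_{a:\,q^2d_aW_a>1/4}t_a(q).
\end{equation}

The lower bound is \eqref{block}. For the upper bound, call a block \emph{active} if $q^2d_aW_a>1/4$. In an inactive block the inequality $f\le qTf$ gives $f(P_a)\le\frac14f(P_a)+2qf(O)$. So $f(P_a)\le3qf(O)$ and $f(H_a)\le3q^2d_af(O)$. In an active block we have $f(P_a)\le\min(1,qW_a)+2qf(O)$. Moreover $qd_a>1/2$ because $W_a\le d_a$, so the weight of $H_a$ is at most $2ct_a(q)$. We sum over all groups and use $f(O)\le8q\rho(q)$. The result is
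\[
\rho(q)\le O(q)\rho(q)+3c\sum_{a\text{ active}}t_a(q),
\]
which proves \eqref{toy}.

\subsection{Case A: a prescribed curve}

Let $b$ satisfy (I), and (II) if $\tau<3$. By (I) we may replace $b$ by the equivalent profile $\max(b(L),(\tau-1)L)$. For $\tau<3$ take $x_m$ from (II), and for $\tau\ge3$ put $x_m=0$. For each $m\ge1$ we use two blocks:
\begin{align*}
\text{bulk:}&\quad d=2^m,\quad W=2^{2x_m-m},\quad e=m^{-2}2^{-(\tau-2)m};\\
\text{tuning:}&\quad d=2^m,\quad W=2^m,\quad e=2^{m-b(m)} .
\end{align*}
The tuning block is omitted if $b(m)=\infty$. In both blocks $e\le2^{-(\tau-2)m}$. In the bulk block $e/W=m^{-2}2^{(3-\tau)m-2x_m}\le m^{-2}$. So the summability conditions hold.

The hubs of degree above $t$ have total weight $t^{1-\tau+o(1)}$. The partners have mean degree $W_a+2$, and those with $W_a>t$ have weight at most $ct^{-1}\sum_{d_a>t}e_a=O(t^{1-\tau})$. Hence the degree exponent is $\tau$.

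Let $q=2^{-L}$ with $L$ large. The tuning block with $m=\lceil L\rceil+1$ gives, by \eqref{toy},
\begin{equation}\label{tl}
\rho(q)\ge\frac c{12}2^{-b(L+2)} .
\end{equation}
For the opposite bound fix a small $\varepsilon>0$. An active tuning block has $m>L-1$, so its term is at most $2^{-b(m)}\le2^{-b(L-1)}$. An active bulk block has $x_m>L-1$. This requires $\tau<3$ and $m>L-1$, so that $\varepsilon_m\le\varepsilon$. Its term is at most $2^{-z}$, where
\[
z=(\tau-2)m+\max(L,2x_m-m).
\]
By (II),
\[
b((1-\varepsilon)(L-1))\le z+\varepsilon m\le\Big(1+\frac\varepsilon{\tau-2}\Big)z .
\]
So every active term is at most
\[
R=2^{-b((1-\varepsilon)(L-1))/(1+\varepsilon/(\tau-2))} .
\]
Each term is also at most $2^{-(\tau-2)m}$, and there are at most two for each $m$. Their sum is therefore $O(R\log(2/R))$, and it is empty if $R=0$. Since $R\to0$, we get $\rho(q)\le R^{1-\varepsilon}$ for large $L$. Together with \eqref{tl} and \eqref{sand}, this shows that the profile of the rule is equivalent to $b$. The proof of c) is complete.

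\subsection{Case B: prescribed exponents}

Let $(\beta_1,\beta_2)$ be a pair allowed by d). By c) it suffices to find a profile with these exponents which satisfies (I), and (II) if $\tau<3$. Suppose first that $\beta_2<\infty$, and let $L_k=k!$. For all large $k$ put
\[
b(L)=\beta_2L_k\quad\text{on the plateau }L_k\le L\le\beta_2L_k/\beta_1,
\]
and put $b(L)=\beta_1L$ elsewhere. This is a profile with exponents $\beta_1,\beta_2$, and (I) holds. If $\beta_1<\beta_2=\infty$, use $\sqrt k$ in place of $\beta_2$ on the $k$th plateau. If $\beta_1=\infty$, use $b(L)=L^2$. This settles the case $\tau\ge3$.

Let $\tau<3$. Any profile with $b(L)\le\beta^*L$ satisfies (II) with $x_m=\xi_*m$, because $\beta^*L\le L+(\tau-2)m$ for $L\le\xi_*m$. This covers $\beta_2\le\beta^*$.

For $\beta_2>\beta^*$ put $\xi_0=\xi_*(1+\beta_2/2)$. The conditions of d) say that $\xi_0\le1$ and $(\beta_1-1)\xi_0\le\tau-2$. Hence $b(L)\le L+(\tau-2)m$ for all $L\le\xi_0m$ outside the plateaus. To check the plateaus, let $L_k\le m<L_{k+1}$.

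If $\xi_*m<L_k$, take $x_m=\xi_*m$. The plateaus meeting $[1,x_m]$ then have height at most $\beta_2L_{k-1}=o(m)$. Otherwise take $x_m=\xi_0m<L_{k+1}$. The plateaus meeting $[1,x_m]$ then have height at most
\[
\beta_2L_k\le\beta_2\xi_*m=(\tau-2)m+2x_m-m .
\]
So (II) holds in both cases, and d) is proved.

\section{Conclusions and comments}

The second moment criterion of \cite{BCK} has two halves, which behave differently under general preferences. For $\tau\ge3$ the degree exponent implies nothing beyond $\theta(\mu)\le\mu^{\tau-1+o(1)}$, and every monotone curve with this property occurs. For $\tau<3$ the threshold is absent for all rules, and (II) is the complete list of further consequences. Every monotone curve between $\mu^{\beta^*}$ and $\mu^{\tau-1}$ occurs. By e), the extreme exponent $\beta^*$ is attained by choice without preference, $\alpha=0$. On the border $\Pr(\Lambda>t)\asymp t^{-2}$, part b) gives $\theta\ge\exp(-O(\mu^{-2}))$ for every rule, and e) shows that this cannot be improved.

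Two statements of \cite{BCK} need correction. First, the epidemic is never of order $\mu n$ as $\mu\to0$, since b) gives $\theta(\mu)=o(\mu)$. Second, there is no cluster of positive density and bounded diameter. By local convergence at $\mu=1$, the ball of fixed radius around a uniform vertex has a size that is bounded in probability. A set of $\varepsilon n$ vertices with bounded diameter would contradict this.

All our estimates were proved for equation \eqref{pois}. By \cite[Theorem 3.1]{BJR}, if $\kappa$ is irreducible and graphical in the sense of that paper, then $\rho(\mu)$ is the limiting fraction of vertices in the largest component of the graph with independent edge probabilities $\min(1,\mu\kappa/n)$. So b), with $c_0=1+\mathbb E\Lambda$, as well as c) and d), hold for this class too, with $\Lambda=T1$ and without (H2). In particular the preferential attachment kernel with $\tau<3$ has a polynomial lower bound on $\theta$. This agrees with Theorem 1(I) of \cite{MS} for slowly decreasing $\mu$, though not with the exponentially small value quoted in the introduction of that paper.

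Our characterization holds on a logarithmic scale, and $n$ tends to infinity before $\mu$ tends to zero. We have not determined the possible curves up to constant factors. Nor have we treated transmission probabilities that depend on $n$ or on the degrees.

\end{document}
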